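\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}

\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\dual}{\mathrm{D}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\modu}{mod}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
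\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Cluster categories of arbitrary rank]{Recognition and Dynkin classification of cluster categories of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algebraic $2$-Calabi--Yau category with a directed cluster tilting subcategory, of any cardinality, is a cluster category. This answers a question of \v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen. We deduce an $ADE$ classification of the algebraic $2$-Calabi--Yau categories which are locally of finite type.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\cC(Q)$ be the cluster category of a finite acyclic quiver $Q$, see \cite{BMRRT}. Two theorems single out these categories among all algebraic $2$-Calabi--Yau categories. The first is the recognition theorem of Keller and Reiten \cite{KR2}: if there is a cluster tilting object with quiver $Q$, then the category is $\cC(Q)$. The second is the categorical form of the finite type classification of Fomin and Zelevinsky \cite{FZ}: if there are finitely many indecomposable objects, all of them rigid, then the category is $\cC(Q)$ for a union $Q$ of Dynkin quivers.

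Cluster categories of infinite rank have been built from dg algebras \cite{HJ}, from matrix factorisations \cite{IT}, and as orbit categories \cite{LP}, \cite{SvR}. Much is known about the individual examples. For instance, the cluster tilting subcategories and torsion pairs of the Igusa--Todorov categories $\cC(\cZ)$ are classified in \cite{GHJ}. This leaves the questions of whether such a category is determined by a cluster tilting subcategory, and which categories of the same kind there are.

We answer both by extending the two theorems above to arbitrary rank. Subsection \ref{subsec:A} introduces the categories which replace $\cC(Q)$, and Subsections \ref{subsec:B} and \ref{subsec:C} contain the statements.

The closest earlier work is the following.
\begin{itemize}
\setlength\itemsep{4pt}
  \item Theorem \ref{thm:A} is due to Keller and Reiten \cite{KR2} in finite rank. When $\cZ$ has one limit point, the uniqueness of $\cC(\cZ)$ also follows from \cite[thm.\ 2.1]{KYZ}.
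  \item \v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen \cite{SvR} developed the theory of directed cluster tilting subcategories. They showed that each object lies in a reduction to which \cite{KR2} applies, and asked in \cite[sec.\ 1.1]{SvR} whether the whole category is determined. Theorem \ref{thm:A} says that it is.
  \item For categories with finitely many indecomposable objects, Theorem \ref{thm:B} is a consequence of \cite{FZ} and \cite{KR2}. Such categories are studied in greater generality in \cite{Am} and \cite{XZ}.
\end{itemize}
Hanihara \cite{H} has extended \cite{KR2} in a different direction, to other Calabi--Yau dimensions.

\subsection{The cluster categories $\cC(A)$}
\label{subsec:A}

We work over an algebraically closed field $k$ and write $\dual = \Hom_k(-,k)$. Categories are $k$-linear and essentially small. A {\em $2$-Calabi--Yau category} is a Hom-finite Krull--Schmidt triangulated category with natural isomorphisms $\Hom(X,Y) \cong \dual\Hom(Y,\Sigma^2 X)$. It is {\em algebraic} if it has a {\em dg enhancement}, that is, if it is triangle equivalent to $H^0$ of a pretriangulated dg category over $k$. Its subcategories are assumed full and closed under sums and summands, and $\ind\cT$ denotes a full subcategory of representatives of the indecomposable objects of $\cT$.

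\begin{Definition}
[Dualising hereditary categories]
Let $A$ be a Hom-finite category whose objects are pairwise non-isomorphic and have local endomorphism rings. Let $\modu A$ be the category of finitely presented contravariant functors from $A$ to vector spaces. We call $A$ {\em dualising hereditary} if $\modu A$ is a hereditary abelian category and $\Der^b(\modu A)$ has a Serre functor.

The Serre functor is then $\nu = -\Lotimes_A \dual A$, and the {\em cluster category of $A$} is the orbit category
\[
  \cC(A) = \Der^b(\modu A)/\nu\Sigma^{-2}.
\]
\end{Definition}

The category $\cC(A)$ is algebraic and $2$-Calabi--Yau, and $\add A$ is a cluster tilting subcategory of it, see \cite{K} and \cite[thm.\ 1.4]{SvR}. Dualising hereditary categories are described by the thread quivers of \cite{BvR}. Besides path categories of finite acyclic quivers, they include the linearisations $kP$ of the following posets.

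\begin{Definition}
[Posets of types $A$ and $D$]
A {\em poset of type $A$} is a linearly ordered set $L$ with a least and a greatest element, in which every element but the greatest has a successor and every element but the least has a predecessor. A {\em poset of type $D$} is obtained from such an $L$, with at least two elements, by placing two incomparable elements above it.
\end{Definition}

If $P$ is finite, then $\cC(kP)$ is the usual cluster category of type $A_n$ or $D_n$. In general $P$ can have any cardinality.

\subsection{The recognition theorem}
\label{subsec:B}

\begin{Definition}
[Directed subcategories]
A subcategory $\cT$ is {\em directed} if there is no cycle $T_0 \to T_1 \to \cdots \to T_n = T_0$ of non-zero non-invertible morphisms between indecomposable objects of $\cT$.
\end{Definition}

If $\cT$ is a directed cluster tilting subcategory of a $2$-Calabi--Yau category, then $\ind\cT$ is dualising hereditary by \cite[thm.\ 1.1]{SvR}.

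\begin{Theorem}
[=Theorem \ref{T:recognition}]
\label{thm:A}
Let $\cC$ be an algebraic $2$-Calabi--Yau category with a directed cluster tilting subcategory $\cT$, and set $A = \ind\cT$. There is a triangle equivalence $\cC(A) \to \cC$ which restricts to the identity on $A$. Moreover, any two dg enhancements of $\cC$ are quasi-equivalent.
\end{Theorem}

The outline of the proof is that of \cite{KR2}: lift $A$ to the enhancement, make the lift invariant under $\nu\Sigma^{-2}$, and use the universal property of the orbit category. In finite rank, $A$ is freely generated by its arrows, and one lifts them one at a time. This fails in infinite rank, where a morphism need not be a sum of products of arrows. Our replacement is a compactness principle for bimodules, which makes every obstruction vanish regardless of the cardinality of $A$.

\subsection{The Dynkin classification}
\label{subsec:C}

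\begin{Definition}
[Conditions F1 and F2]
\label{def:F}
A $2$-Calabi--Yau category is {\em locally of finite type} if it satisfies both of the following.
\begin{itemize}
\setlength\itemsep{4pt}
  \item[F1:] Each indecomposable object $X$ is rigid, that is, $\Ext^1(X,X) = 0$.
  \item[F2:] Each object belongs to a subcategory which is closed under extensions and has finitely many indecomposable objects.
\end{itemize}
\end{Definition}

We do not assume that there is a cluster tilting subcategory. A triangulated category is {\em connected} if it is non-zero and not a product of two non-zero triangulated subcategories.

\begin{Theorem}
[=Theorem \ref{T:Dynkin}]
\label{thm:B}
A connected algebraic $2$-Calabi--Yau category is locally of finite type if and only if it is triangle equivalent to $\cC(kP)$ for a poset $P$ of type $A$ or $D$, or to the cluster category of type $E_6$, $E_7$, or $E_8$.
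\end{Theorem}

The Igusa--Todorov categories are exactly the members of this list for which $P$ is countably infinite of type $A$, see Corollaries \ref{C:IT} and \ref{C:IT2}. So the classifications in \cite{GHJ} apply to a class of categories which can be specified without reference to any construction.

\begin{Remark}
Both theorems use an enhancement, and we prove nothing without one. Condition F2 follows from F1 if there is a locally bounded cluster tilting subcategory, see Remark \ref{R:bounded}. We do not know if this remains true for an arbitrary cluster tilting subcategory.
\end{Remark}

Section \ref{sec:bimodules} establishes the compactness principle, and Section \ref{sec:recall} lists the known results we need. Section \ref{sec:lift} constructs the invariant lift of $A$, from which Section \ref{sec:recognition} derives Theorem \ref{thm:A}. Section \ref{sec:pieces} analyses the subcategories appearing in F2, and Section \ref{sec:Dynkin} assembles them to prove Theorem \ref{thm:B}.

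\section{Bimodules over dualising hereditary categories}
\label{sec:bimodules}

\begin{Setup}
In this section, $A$ is a dualising hereditary category.
\end{Setup}

An $A$-bimodule $M$ consists of spaces $M(a',a)$, contravariant in $a'$ and covariant in $a$. Its dual is given by $(\dual M)(a',a) = \dual(M(a,a'))$. We write $\Der(A^e)$ for the unbounded derived category of bimodules. A complex $M$ is called {\em pointwise finite} if each $H^iM(a',a)$ has finite dimension.

\begin{Lemma}
\label{L:finite}
A finite full subcategory $B$ of $A$ is the path category of an acyclic quiver. In particular, $B$ has projective dimension at most $1$ over $B^e$, and $B^e$ has global dimension at most $2$.
\end{Lemma}

\begin{proof}
Let $f$ be a morphism in $\add B$, viewed as a morphism of projective objects of $\modu A$. Its image is projective, so its kernel is a direct summand of its source. Thus $f = (f',0)$ where $f'$ is a monomorphism in $\add A$, and hence in $\add B$. It follows that each morphism of finitely generated projective $B$-modules has projective image. So $B$ is a basic hereditary finite dimensional algebra over an algebraically closed field.
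\end{proof}

\begin{Lemma}
[Compactness]
\label{L:compact}
Let $N,M \in \Der(A^e)$ with $M$ pointwise finite. Restriction gives an isomorphism
\[
  \Hom_{\Der(A^e)}(N,M) \cong \varprojlim_B \Hom_{\Der(B^e)}(N|_B,M|_B),
\]
where $B$ runs through the finite full subcategories of $A$.
\end{Lemma}

\begin{proof}
Since $M \to \dual\dual M$ is a quasi-isomorphism, adjunction gives
\[
  \Hom_{\Der(A^e)}(N,M) \cong \dual H^0\big(N \Lotimes_{A^e} \dual M\big),
\]
and likewise for each $B$. Compute the derived tensor product by the bar complex. This is a direct sum indexed by finite strings of objects, so it is the directed union of the bar complexes for the categories $B$. Now $H^0$ commutes with directed unions, and $\dual$ turns direct limits into inverse limits.
\end{proof}

\begin{Proposition}
\label{P:vanishing}
\begin{enumerate}
\setlength\itemsep{4pt}
  \item If $M$ is pointwise finite and $H^iM = 0$ for $i \geqslant -1$, then $\Hom_{\Der(A^e)}(A,M) = 0$. In particular, a pointwise finite bimodule $M$ has $\HH^n(A,M) = 0$ for $n \geqslant 2$.
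  \item If $H^iN = 0$ for $i \leqslant 2$, then $\Hom_{\Der(A^e)}(N,A) = 0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma \ref{L:compact} we can replace $A$ by a finite full subcategory $B$. By Lemma \ref{L:finite}, the bimodule $B$ has a projective resolution in degrees $-1,0$, which gives (1), and an injective resolution in degrees $0,1,2$, which gives (2).
\end{proof}

The next observation will be used to identify posets.

\begin{Lemma}
\label{L:poset}
Let $P$ be a poset with a least element $0$. Let $A'$ be a category with object set $P$, such that $A'(a,b)$ has dimension $1$ for $a \leqslant b$ and is zero otherwise. If all compositions of non-zero morphisms are non-zero, then $A' \cong kP$.
\end{Lemma}

\begin{proof}
Choose a non-zero morphism $g_a \colon 0 \to a$ for each $a$. For $a \leqslant b$ there is a unique $f_{ba} \colon a \to b$ with $f_{ba}g_a = g_b$. Uniqueness gives $f_{cb}f_{ba} = f_{ca}$.
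\end{proof}

\section{Calabi--Yau categories and their reductions}
\label{sec:recall}

Let $\cC$ be a $2$-Calabi--Yau category. For a subcategory $\cI$, write $\cI^{\perp} = \{ X \mid \Ext^1(\cI,X) = 0 \}$, and let $[\cI]$ be the ideal of morphisms which factor through $\cI$. We use the following facts.

\begin{enumerate}[label=(\roman*)]
\setlength\itemsep{4pt}

  \item A subcategory $\cT$ is cluster tilting if and only if $\Ext^1(\cT,\cT) = 0$ and each $X \in \cC$ sits in a triangle $T_1 \to T_0 \to X \to \Sigma T_1$ with $T_0,T_1 \in \cT$. In this case the functor $H$ given by $HX = \Hom(-,X)|_{\cT}$ induces an equivalence $\cC/[\Sigma\cT] \to \modu\cT$. See \cite{KR1} and \cite{IY}.

  \item Let $T$ be a cluster tilting object and $\Lambda = \End(T)$. Then $H$ sends rigid objects to $\tau$-rigid modules, that is, modules with $\Hom(M,\tau M) = 0$, and these satisfy $\Ext^1_\Lambda(M,M) = 0$, see \cite[sec.\ 4]{AIR}. If $\Lambda$ is self-injective, then its stable module category is $3$-Calabi--Yau, see \cite[sec.\ 3]{KR1}.

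  \item Let $\cI$ be functorially finite with $\Ext^1(\cI,\cI) = 0$. The {\em reduction} $\cC_{\cI} = \cI^{\perp}/[\cI]$ is a $2$-Calabi--Yau category. The suspension of $X$ is the cone of an $\cI$-preenvelope of $X$. The $\Ext^1$ spaces are those of $\cC$, and the triangles are the images of the triangles of $\cC$ with three terms in $\cI^{\perp}$. A cluster tilting subcategory of $\cC$ containing $\cI$ becomes cluster tilting in $\cC_{\cI}$. See \cite[sec.\ 4]{IY}. If $\cC$ is algebraic then so is $\cC_{\cI}$, see \cite[sec.\ 1.2]{SvR}.

  \item Let $A$ be dualising hereditary. The category $\cC(A)$ is enhanced by the dg orbit category of \cite{K}, which has the following universal property. Let $\cG$ be a pretriangulated dg category and $U$ a bimodule representing a quasi-functor $A \to \cG$. If $\dual A \Lotimes_A U \cong \Sigma^2 U$ in the derived category of bimodules, then $-\Lotimes_A U$ factors through a quasi-functor from the dg orbit category to $\cG$. See \cite[sec.\ 9]{K} and \cite[sec.\ 4]{KR2}.

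  \item Let $A$ be dualising hereditary and $X \in \cC(A)$. There is an $\cI$ as in (iii) such that $X \in \cI^{\perp}$ and $\cC(A)_{\cI} \simeq \cC(B)$ for a finite full subcategory $B$ of $A$, see \cite[thm.\ 1.7]{SvR}.

  \item The indecomposable objects of the cluster category of type $A_n$ are the diagonals of an $(n+3)$-gon, see \cite{CCS}. Those of type $D_n$, $n \geqslant 4$, live in a once punctured $n$-gon, see \cite{S}. They are the arcs $[x,y]$ which follow the boundary anticlockwise from a vertex $x$ to a vertex $y \notin \{x,x^+\}$, where $x^+$ is the successor of $x$, together with two tagged radii at each vertex. We use the word {\em arc} for all these objects. The dimension of $\Ext^1$ is the crossing number. Its maximum is $1$ in type $A$ and $2$ in type $D$.

  \item The {\em fan} at a vertex $z$ consists of all diagonals at $z$ in type $A$, and of all arcs $[z,y]$ and both radii at $z$ in type $D$. Every arc belongs to a fan. A fan is a maximal set of non-crossing arcs and a slice of the Auslander--Reiten quiver. As a full subcategory it is $kP$ for a finite poset $P$ of type $A$, respectively $D$, where the radii are the two maximal elements.

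\end{enumerate}

\section{Lifting directed cluster tilting subcategories}
\label{sec:lift}

\begin{Setup}
\label{S:lift}
In this section, $\cG$ is a pretriangulated dg category for which $\cC = H^0\cG$ is $2$-Calabi--Yau, $\cT \subseteq \cC$ is a directed cluster tilting subcategory, and $A = \ind\cT$.
\end{Setup}

Our goal is the following, which is the main step towards Theorem \ref{thm:A}.

\begin{Theorem}
\label{T:lift}
The inclusion $A \to \cC$ lifts to a quasi-functor $A \to \cG$, and the bimodule $U$ representing it satisfies $\dual A \Lotimes_A U \cong \Sigma^2 U$.
\end{Theorem}

It is the combination of Propositions \ref{P:lift}, \ref{P:first}, and \ref{P:second} below.

\begin{Proposition}
\label{P:lift}
The inclusion $A \to \cC$ lifts to a quasi-functor $F \colon A \to \cG$.
\end{Proposition}

\begin{proof}
Let $\cB$ be a minimal $A_\infty$-model of the full dg subcategory of $\cG$ on the objects of $A$. Its component of degree $i$ is the pointwise finite $A$-bimodule $\cB^i(a',a) = \Hom_{\cC}(a',\Sigma^i a)$, and $\cB^0 = A$. It is enough to construct an $A_\infty$-functor $A \to \cB$ whose first component $f_1$ is the inclusion. The component $f_n$ is to be a Hochschild $n$-cochain of $A$ with values in $\cB^{1-n}$.

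We use the standard obstruction theory, see \cite[app.\ B]{LH}. Let $n \geqslant 2$, and suppose that $f_1, \ldots, f_{n-1}$ satisfy the $A_\infty$-functor equations with at most $n$ inputs. For $n = 2$ this just says that $f_1$ is a functor. As $\cB$ is minimal, the equation with $n+1$ inputs has the form $\delta f_n = c$. Here $\delta$ is the Hochschild differential, and $c$ is a Hochschild $(n+1)$-cocycle with values in $\cB^{1-n}$ which depends only on $f_1, \ldots, f_{n-1}$. The equation has a solution because $\HH^{n+1}(A,\cB^{1-n}) = 0$ by Proposition \ref{P:vanishing}(1).
\end{proof}

After replacing $A$ by a quasi-isomorphic dg category, we can treat $F$ as a dg functor. This does not change the derived categories of modules and bimodules, so we suppress it from the notation.

Consider the following bimodules, contravariant in $X \in \cG$ and covariant in $a \in A$:
\[
  U(X,a) = \cG(X,Fa), \qquad V(X,a) = \dual\cG(Fa,X).
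\]
The functor $-\Lotimes_A U$ has as right adjoint the restriction $R$ along $F$, given by $(RW)(a',a) = W(Fa',a)$. Set $M = RU \in \Der(A^e)$. Then
\begin{equation}
\label{eq:M}
  H^iM(a',a) = \Hom_{\cC}(a',\Sigma^i a), \qquad RV = \dual M.
\end{equation}
In particular, $M$ is pointwise finite, $H^0M = A$, and $H^1M = 0$.

The Calabi--Yau property is only assumed to hold in $\cC$. We first lift it along $F$.

\begin{Proposition}
\label{P:first}
There is an isomorphism $\Sigma^2 U \cong V$ in the derived category of bimodules.
\end{Proposition}

\begin{proof}
Set $N = \Sigma^{-2}RV$. We have $H^0N(a',a) = \dual\Hom_{\cC}(a,\Sigma^2 a')$, so the Calabi--Yau duality is an isomorphism of bimodules $s \colon A \to H^0N$. Consider the triangle
\[
  \tau_{\leqslant 0}N \to H^0N \to \Sigma\tau_{\leqslant -1}N \to \Sigma\tau_{\leqslant 0}N.
\]
Its third term is pointwise finite with cohomology in degrees $\leqslant -2$. By Proposition \ref{P:vanishing}(1), the morphism $s$ lifts to $\tau_{\leqslant 0}N$. This gives a morphism $A \to N$ inducing $s$ on $H^0$, and by adjunction a morphism $U \to \Sigma^{-2}V$.

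Fix $a \in A$. On $H^0$ we obtain a natural transformation
\[
  \Hom_{\cC}(-,a) \to \dual\Hom_{\cC}(a,\Sigma^2 -)
\]
of functors on $\cC$, sending the identity of $a$ to $s(\mathrm{id}_a)$. By Yoneda's Lemma it is the Calabi--Yau duality, so it is invertible. Since $\cC$ is closed under shifts, the same holds on each $H^i$.
\end{proof}

\begin{Lemma}
\label{L:iso}
Let $g \colon X \to Y$ be a morphism in $\cC$ with $Hg$ invertible. Suppose that $X$ is the cone of a monomorphism $T_1 \to T_0$ in $\cT$, and that $Y \in \Sigma^2\cT$. Then $g$ is invertible.
\end{Lemma}

\begin{proof}
By Section \ref{sec:recall}(i), the morphism $g$ is invertible modulo $[\Sigma\cT]$. It is enough to show that neither $X$ nor $Y$ has a non-zero summand in $\Sigma\cT$, for then $[\Sigma\cT]$ meets $\End(X)$ and $\End(Y)$ inside their radicals. For $Y$ this follows from $\Hom(\Sigma\cT,\Sigma^2\cT) = 0$.

Let $j \colon \Sigma T \to X$ be a split monomorphism with $T \in \cT$. Its composition with $X \to \Sigma T_1$ is the suspension of a morphism $T \to T_1$ killed by $T_1 \to T_0$, so it is zero. Hence $j$ factors through $T_0$, and $\Sigma T$ is a summand of $T_0$. As $\Hom(T_0,\Sigma T) = 0$, we get $T = 0$.
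\end{proof}

\begin{Proposition}
\label{P:second}
There is an isomorphism $\dual A \Lotimes_A U \cong V$ in the derived category of bimodules.
\end{Proposition}

\begin{proof}
Since $H^1M = 0$, there is a triangle
\[
  \Sigma^{-1}\tau_{\geqslant 2}M \to \tau_{\leqslant 0}M \to M \to \tau_{\geqslant 2}M.
\]
Its first term has cohomology in degrees $\geqslant 3$. By Proposition \ref{P:vanishing}(2), the projection $\tau_{\leqslant 0}M \to H^0M = A$ extends to a morphism $\rho \colon M \to A$. By \eqref{eq:M}, its dual is a morphism $\dual\rho \colon \dual A \to RV$, and $H^0(\dual\rho)$ is invertible. Let
\[
  \varphi \colon \dual A \Lotimes_A U \to V
\]
correspond to $\dual\rho$ by adjunction. We show that its component $\varphi_a$ at each $a \in A$ is invertible.

The module $I_a = (\dual A)(-,a) \cong H(\Sigma^2 a)$ is finitely presented. Since $\modu A$ is hereditary, it has a projective resolution given by a monomorphism $T_1 \to T_0$ in $\cT$. The source $I_a \Lotimes_A U$ of $\varphi_a$ is therefore represented by the cone $X$ of $T_1 \to T_0$ in $\cC$. The target is represented by $\Sigma^2 a$, see Proposition \ref{P:first}. So $\varphi_a$ is a morphism $X \to \Sigma^2 a$ in $\cC$.

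As $H(\Sigma T_1) = 0$, the module $HX$ is the cokernel of $HT_1 \to HT_0$. That is, the unit of the adjunction induces an isomorphism $I_a \to HX$. Its composition with $H\varphi_a$ is the component at $a$ of $H^0(\dual\rho)$. Hence $H\varphi_a$ is invertible, and Lemma \ref{L:iso} applies.
\end{proof}

\section{Recognition of the cluster categories $\cC(A)$}
\label{sec:recognition}

Theorem \ref{thm:A} now follows by an argument of Keller and Reiten, see \cite[sec.\ 4]{KR2}. We include it to show that it does not depend on the rank.

\begin{Lemma}
\label{L:equivalence}
Let $\Phi \colon \cC' \to \cC$ be a triangle functor between $2$-Calabi--Yau categories. If $\Phi$ restricts to an equivalence $\cT' \to \cT$ of cluster tilting subcategories, then $\Phi$ is an equivalence.
\end{Lemma}

\begin{proof}
Let $T \in \cT'$ and $X \in \cC'$, and choose a triangle $T_1 \to T_0 \to X \to \Sigma T_1$ with $T_i \in \cT'$. Both $\Hom(T,X)$ and $\Hom(\Phi T,\Phi X)$ are the cokernel of $\Hom(T,T_1) \to \Hom(T,T_0)$, so $\Phi$ identifies them. As $X$ is arbitrary, $\Phi$ is bijective on $\Hom(\Sigma^i T,X)$ for each $i$. Resolving the first variable and using the Five Lemma shows that $\Phi$ is fully faithful. It is dense because each object of $\cC$ is the cone of a morphism in $\cT$.
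\end{proof}

\begin{Theorem}
\label{T:recognition}
Let $\cC$ be an algebraic $2$-Calabi--Yau category with a directed cluster tilting subcategory $\cT$, and set $A = \ind\cT$. There is a triangle equivalence $\cC(A) \to \cC$ which restricts to the identity on $A$. Moreover, any two dg enhancements of $\cC$ are quasi-equivalent.
\end{Theorem}

\begin{proof}
Let $\cG$ be any enhancement of $\cC$. Theorem \ref{T:lift} and Section \ref{sec:recall}(iv) give a quasi-functor from the dg orbit category to $\cG$. The induced triangle functor $\cC(A) \to \cC$ restricts to the identity on $A$, up to isomorphism, so it is an equivalence by Lemma \ref{L:equivalence}. Thus $\cG$ is quasi-equivalent to the dg orbit category, which depends only on $A$.
\end{proof}

Recall from \cite[def.\ 0.1]{GHJ} that an infinite discrete subset $\cZ \subset S^1$ is {\em admissible} if each of its proper limit points is approached from both sides. The Igusa--Todorov category $\cC(\cZ)$ is the stable category of a Frobenius category \cite{IT}, hence algebraic.

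\begin{Corollary}
\label{C:IT}
Let $\cZ$ be admissible and $z \in \cZ$, with neighbours $z^-$ and $z^+$. Let $L = \cZ \setminus \{z^-,z,z^+\}$, ordered anticlockwise. Then $\cC(\cZ) \simeq \cC(kL)$, and $\cC(\cZ)$ has a unique dg enhancement.
\end{Corollary}

\begin{proof}
The diagonals $\{z,y\}$ with $y \in L$ form a cluster tilting subcategory by \cite[thm.\ 0.5]{GHJ}. Their morphisms are given in \cite[sec.\ 2(vi),(vii)]{GHJ}, and Lemma \ref{L:poset} shows that they form a copy of $kL$. Apply Theorem \ref{T:recognition}.
\end{proof}

\begin{Remark}
Other triangulations give other descriptions. If $\cZ$ has two limit points, then a zigzag running from one to the other is cluster tilting by \cite[thm.\ 0.5]{GHJ}. It is the path category of the quiver $A_\infty^\infty$ with alternating orientation. Hence $\cC(\cZ)$ is triangle equivalent to the cluster category of this quiver constructed in \cite{LP}.
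\end{Remark}

\section{Extension closed subcategories of finite type}
\label{sec:pieces}

We prepare for Theorem \ref{thm:B} by showing that a category which is locally of finite type is exhausted by cluster categories of Dynkin quivers. The case of finite rank comes first.

\begin{Proposition}
\label{P:finite}
Let $\cD$ be an algebraic $2$-Calabi--Yau category satisfying F1. Suppose that $\cD$ has a cluster tilting object, or that it has finitely many indecomposable objects. Then $\cD$ is a finite product of cluster categories of Dynkin quivers.
\end{Proposition}

\begin{proof}
In the second case there is a maximal rigid object, and it is cluster tilting by F1. So let $T$ be any basic cluster tilting object and $\Lambda = \End(T)$. By Section \ref{sec:recall}(i),(ii), each indecomposable $\Lambda$-module is $\tau$-rigid and has no self-extensions. Hence the quiver of $\Lambda$ has no loops. It has no multiple arrows either, since otherwise the Kronecker algebra would be a quotient of $\Lambda$.

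Suppose that there is a $2$-cycle. Reducing at the remaining summands of $T$, we can assume that the quiver is $1 \rightleftarrows 2$, so that $\Lambda$ is a Nakayama algebra. A non-projective indecomposable module $M$ of length two is not $\tau$-rigid, because its top is the socle of $\tau M$. So both indecomposable projective modules have length two. Then $\Lambda$ is self-injective, and the syzygy functor interchanges the two simple modules $S_1,S_2$. The $3$-Calabi--Yau property gives $\underline{\Hom}(S_1,S_1) \cong \dual\underline{\Hom}(S_1,S_2) = 0$, a contradiction.

By \cite[thm.\ II.1.6]{BIRS}, mutation of cluster tilting objects now induces mutation of quivers. No quiver in the mutation class has multiple arrows, so the class contains a union of Dynkin quivers by \cite[thm.\ 1.8]{FZ}. The claim follows from \cite{KR2}.
\end{proof}

\begin{Definition}
[Pieces]
A {\em piece} of a $2$-Calabi--Yau category $\cC$ is a subcategory $\cE$ which is closed under extensions and has finitely many indecomposable objects. Its {\em core} is $\cI(\cE) = \cE \cap \cE^{\perp}$. We write $\cE^{\circ}$ for the set of indecomposable objects of $\cE$ outside the core, and set $\overline{\cE} = \cE/[\cI(\cE)]$.
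\end{Definition}

Reduction at the core is a technique of Zhou and Zhu, who proved a version of the next lemma in the presence of a cluster tilting object, see \cite[sec.\ 4]{ZZ}.

\begin{Lemma}
\label{L:factor}
Let $\cE$ be a piece with core $\cI$. Then $\overline{\cE}$ is a direct factor of the triangulated category $\cC_{\cI}$. In particular, if $Y \in \cI^{\perp}$ is indecomposable and $Y \notin \cE$, then $\Ext^1(Y,\cE) = 0$.
\end{Lemma}

\begin{proof}
For $X \in \cE$, complete a minimal $\cE$-precover of $\Sigma X$ to a triangle $X \to E \to X' \to \Sigma X$. We have $E \in \cE$, and $E \in \cE^{\perp}$ by Wakamatsu's Lemma, so $E \in \cI$. Since $\Ext^1(X',\cI) = 0$, the morphism $X \to E$ is an $\cI$-preenvelope. Hence the suspension of $X$ in $\cC_{\cI}$ is $X' \in \overline{\cE}$. The suspension thus permutes the finite set $\cE^{\circ}$. Moreover, $\overline{\cE}$ is closed under extensions by Section \ref{sec:recall}(iii), so it is a thick subcategory of $\cC_{\cI}$.

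It is also precovering. So each $Y \in \cC_{\cI}$ sits in a triangle $E \to Y \to Y' \to \Sigma E$ of $\cC_{\cI}$ with $E \in \overline{\cE}$ and $\Hom(\overline{\cE},Y') = 0$. The Calabi--Yau property gives $\Hom(Y',\overline{\cE}) = 0$, and the triangle splits.
\end{proof}

Suppose that $\cC$ is algebraic and satisfies F1. By Lemma \ref{L:factor} and Proposition \ref{P:finite}, each $\overline{\cE}$ is a product of cluster categories of Dynkin quivers. We call $\cE$ {\em connected} if there is exactly one factor.

The {\em $\Ext$-graph} of a $2$-Calabi--Yau category has the indecomposable objects as vertices, and an edge between $X$ and $Y$ when $\Ext^1(X,Y) \neq 0$. Since $\Ext^1(X,\Sigma X) \cong \dual\End(X)$, its components are closed under $\Sigma^{\pm 1}$, so there are no non-zero morphisms between different components. Hence the graph is connected if and only if the category is.

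\begin{Lemma}
\label{L:cofinal}
Let $\cC$ be connected, algebraic, and locally of finite type. Each finite set $S$ of indecomposable objects is contained in $\cE^{\circ}$ for a connected piece $\cE$.
\end{Lemma}

\begin{proof}
Enlarge $S$ so that it spans a connected subgraph of the $\Ext$-graph with at least one edge. By F2, it lies in a piece $\cE'$. It avoids the core of $\cE'$ and lies in a single connected factor of $\overline{\cE'}$. Let $\cE \subseteq \cE'$ be the preimage of this factor. By Section \ref{sec:recall}(iii), it is a piece with the same core as $\cE'$.
\end{proof}

In the other direction, pieces can be obtained from reductions.

\begin{Lemma}
\label{L:converse}
Let $\cI \subseteq \cC$ be as in Section \ref{sec:recall}(iii), and suppose that $\cC_{\cI}$ has finitely many indecomposable objects. Then each $X \in \cI^{\perp}$ belongs to a piece of $\cC$.
\end{Lemma}

\begin{proof}
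Let $N$ be the direct sum of $X$ and the finitely many indecomposable objects of $\cI^{\perp}$ outside $\cI$. Choose an $\cI$-precover $J \to N$ and set $\cE = \add(N \oplus J)$. Each object of $\cE$ has an $\cI$-precover from $\add J$.

Let $E' \to E \to E'' \to \Sigma E'$ be a triangle with $E',E'' \in \cE$, and choose such precovers $J' \to E'$ and $J'' \to E''$. The latter lifts to $E$ because $\Ext^1(J'',E') = 0$, and the resulting morphism $J' \oplus J'' \to E$ is an $\cI$-precover. So each indecomposable summand of $E$ which lies in $\cI$ is in $\add J$. The others are in $\add N$, since $E \in \cI^{\perp}$.
\end{proof}

\begin{Remark}
\label{R:bounded}
Let $\cC$ be algebraic, satisfy F1, and have a cluster tilting subcategory $\cT$ which is locally bounded. This means that each object of $\cT$ has non-zero morphisms to and from only finitely many objects of $\ind\cT$. Then F2 holds.

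Indeed, for $X \in \cC$, the finitely presented module $\Ext^1(-,X)|_{\cT}$ has finite support. Let $\cI$ be spanned by the objects of $\ind\cT$ outside this support. It is functorially finite in $\cT$, hence in $\cC$, and $\cC_{\cI}$ has a cluster tilting object. Apply Proposition \ref{P:finite} and Lemma \ref{L:converse}.
\end{Remark}

\section{Calabi--Yau categories which are locally of finite type}
\label{sec:Dynkin}

To prove Theorem \ref{thm:B} we must produce a directed cluster tilting subcategory. It will be a limit of fans in larger and larger pieces, modelled on the fountains of \cite{GHJ}. A limit of triangulations is in general not cluster tilting. We avoid this problem by making all the fans contain one fixed object.

\begin{Setup}
\label{S:Dynkin}
Until Proposition \ref{P:shape}, the category $\cC$ is connected, algebraic, locally of finite type, and has infinitely many indecomposable objects. We fix an indecomposable object $X_0$.

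We are in {\em Case A} if $\dim\Ext^1(X,Y) \leqslant 1$ for all indecomposable $X,Y$. Otherwise we are in {\em Case D}, and fix indecomposable objects $X_1,X_2$ with $\dim\Ext^1(X_1,X_2) \geqslant 2$.

Let $\cP$ be the set of connected pieces $\cE$ such that $\cE^{\circ}$ has more than $128$ elements, contains $X_0$, and in Case D also contains $X_1$ and $X_2$. For $\cE_0,\cE \in \cP$, write $\cE_0 \ll \cE$ if $\ind\cE_0 \subseteq \cE^{\circ}$.
\end{Setup}

Cluster categories of type $E$ have at most $128$ indecomposable objects. So by Section \ref{sec:recall}(vi), the categories $\overline{\cE}$ with $\cE \in \cP$ all have type $A$ in Case A, and all have type $D$ in Case D. For each $\cE \in \cP$, identify $\cE^{\circ}$ with the set of arcs of a polygon, respectively a punctured polygon, and choose a fan $T_{\cE} \subseteq \cE^{\circ}$ containing $X_0$. No compatibility between these choices is required.

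\begin{Lemma}
\label{L:restrict}
If $\cE_0 \ll \cE$, then $T_{\cE} \cap \cE_0^{\circ}$ is a maximal $\Ext^1$-orthogonal subset of $\cE_0^{\circ}$. In Case D it contains both radii of $T_{\cE}$.
\end{Lemma}

\begin{proof}
We work in the polygon of $\cE$. The indecomposable objects of $\cI(\cE_0)$ form a set $I$ of pairwise non-crossing arcs. Let $\Gamma$ be the graph whose vertices are the arcs outside $I$ which cross no arc of $I$, with edges given by crossings. By Lemma \ref{L:factor} and the connectedness of $\cE_0$, the set $\cE_0^{\circ}$ is a component of $\Gamma$.

In Case A, the set $I$ cuts the polygon into subpolygons, and each component of $\Gamma$ consists of the diagonals of one of them.

In Case D, the arcs $X_1$ and $X_2$ cross twice. This means that they are not radii, and that the two open boundary intervals along which they run cover the boundary. So each radius crosses one of them, and $I$ contains no radius. Thus $I$ cuts the punctured polygon into ordinary polygons and one punctured polygon. The arcs $X_1,X_2$ lie in the latter, since diagonals of an ordinary polygon cross at most once. Hence $\cE_0^{\circ}$ is the set of all arcs of this punctured subpolygon.

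Let $z$ be the vertex of the fan $T_{\cE}$. It is an endpoint of $X_0 \in \cE_0^{\circ}$, so in both cases it is a vertex of the subpolygon. Therefore $T_{\cE} \cap \cE_0^{\circ}$ is the fan of the subpolygon at $z$, and the claims follow from Section \ref{sec:recall}(vii).
\end{proof}

By Lemma \ref{L:cofinal}, the sets $\{ \cE \mid \cE_0 \ll \cE \}$ for $\cE_0 \in \cP$ have the finite intersection property. Choose an ultrafilter on $\cP$ which contains them, and say that a statement holds for {\em almost all} $\cE$ if it holds on a member of the ultrafilter. Any given object belongs to almost all $\cE$. Set
\[
  P = \{ Y \in \ind\cC \mid Y \in T_{\cE} \text{ for almost all } \cE \}, \qquad \cT = \add P.
\]
As each $\cE_0^{\circ}$ is finite, we have
\begin{equation}
\label{eq:limit}
  P \cap \cE_0^{\circ} = T_{\cE} \cap \cE_0^{\circ} \quad \text{for almost all } \cE.
\end{equation}

\begin{Proposition}
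\label{P:ct}
The subcategory $\cT$ is cluster tilting.
\end{Proposition}

\begin{proof}
Any two objects of $P$ lie in a common fan, so $\Ext^1(\cT,\cT) = 0$. Let $X \in \cC$. Choose $\cE_0 \in \cP$ containing $X$ and $\Sigma^{-1}X$, and let $W$ be the direct sum of the objects in $P \cap \cE_0^{\circ}$. Complete an $(\add W)$-precover of $X$ to a triangle
\[
  \Sigma^{-1}X \to K \to W_0 \to X.
\]
Then $K \in \cE_0$. Since $W_0 \to X$ is a precover and $W$ is rigid, $\Ext^1(W,K) = 0$. By \eqref{eq:limit} and Lemma \ref{L:restrict}, each indecomposable summand of $K$ is therefore in $\add W$ or in $\cI(\cE_0)$.

Suppose that $K$ has an indecomposable summand $J \in \cI(\cE_0)$. We have $\Hom(\Sigma^{-1}X,J) = \Ext^1(X,J) = 0$, so the projection $K \to J$ factors through $W_0$. This makes $J$ a summand of $W_0$, which is impossible as $W$ has no summands in the core. Hence $K$ and $W_0$ are both in $\cT$, and Section \ref{sec:recall}(i) applies.
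\end{proof}

\begin{Proposition}
\label{P:shape}
The set $P$ is a poset of type $A$ in Case A, and of type $D$ in Case D, in such a way that $\ind\cT \cong kP$.
\end{Proposition}

\begin{proof}
Let $S \subseteq P$ be finite. For almost all $\cE$ we have $S \subseteq T_{\cE}$ and $\Sigma^{-1}S \subseteq \cE$. The second inclusion gives
\[
  \Hom(\cI(\cE),S) = \Ext^1(\cI(\cE),\Sigma^{-1}S) = 0,
\]
so the morphisms between objects of $S$ are the same in $\cC$ as in $\overline{\cE}$. Write $a \leqslant b$ if $\Hom(a,b) \neq 0$. By Section \ref{sec:recall}(vii), this is a partial order on $P$, the non-zero $\Hom$ spaces have dimension $1$, and compositions of non-zero morphisms are non-zero.

In Case A the order is linear; set $L = P$. In Case D, Lemma \ref{L:restrict} puts the radii of almost all $T_{\cE}$ in one finite set, so they are the same two objects for almost all $\cE$. Thus $P$ consists of a chain $L$ and two incomparable elements above it.

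It remains to find the required elements of $L$. Let $a \in P$. The contravariant functor $\dual\cT(a,-) \cong H(\Sigma^2 a)$ is finitely presented by Proposition \ref{P:ct}. So is the simple functor at $a$, being the image of a morphism $\cT(-,a) \to \dual\cT(a,-)$ in the abelian category $\modu\cT$. Hence the radical of $\cT(-,a)$ is finitely generated. Its support is the chain $\{ b \mid b < a \}$, which must therefore be empty or have a greatest element. This supplies predecessors in $L$, and in Case D a greatest element of $L$. In Case A, the finite generation of $\dual\cT(a,-)$ supplies a greatest element.

The same arguments in the opposite category show that each non-maximal element of $L$ has a successor, and that $L$ has a least element. Finally, $\ind\cT \cong kP$ by Lemma \ref{L:poset}.
\end{proof}

\begin{Theorem}
\label{T:Dynkin}
A connected algebraic $2$-Calabi--Yau category is locally of finite type if and only if it is triangle equivalent to $\cC(kP)$ for a poset $P$ of type $A$ or $D$, or to the cluster category of type $E_6$, $E_7$, or $E_8$.
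\end{Theorem}

\begin{proof}
Let $\cC$ be locally of finite type. If it has finitely many indecomposable objects, use Proposition \ref{P:finite}. If not, Propositions \ref{P:ct} and \ref{P:shape} provide a cluster tilting subcategory $\add kP$ with $P$ of type $A$ or $D$. It is directed, so $\cC \simeq \cC(kP)$ by Theorem \ref{T:recognition}.

For the converse, the cluster categories of type $E$ are clearly locally of finite type. Let $P$ have type $A$ or $D$, and let $X \in \cC(kP)$. Each finite full subcategory $B$ of $kP$ is the path category of a union of Dynkin quivers. So by Section \ref{sec:recall}(v), we have $X \in \cI^{\perp}$ for an $\cI$ whose reduction has finitely many indecomposable objects, all rigid. Lemma \ref{L:converse} gives F2. Since reduction preserves $\Ext^1$, we also get F1.
\end{proof}

We finish with the intrinsic description of the Igusa--Todorov categories.

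\begin{Corollary}
\label{C:IT2}
A triangulated category is equivalent to $\cC(\cZ)$ for an admissible subset $\cZ \subset S^1$ if and only if it is a connected algebraic $2$-Calabi--Yau category which is locally of finite type, has a countably infinite set of indecomposable objects, and satisfies $\dim\Ext^1(X,Y) \leqslant 1$ for indecomposable $X,Y$.
\end{Corollary}

\begin{proof}
The category $\cC(\cZ)$ has these properties by \cite[sec.\ 2]{GHJ}, Corollary \ref{C:IT}, and Theorem \ref{T:Dynkin}.

Conversely, a category with these properties falls under Case A of Setup \ref{S:Dynkin}, so it is $\cC(kL)$ for a countably infinite poset $L$ of type $A$. Extend $L$ to a chain $L'$ by adding elements $z < z^+$ below it and $z^-$ above it. Choose numbers $\ell(w) > 0$ for $w \in L'$ with sum $2\pi$, and place $w$ on $S^1$ at the angle $\sum_{v < w}\ell(v)$. The resulting set $\cZ$ is discrete, since each element has two neighbours at positive distance.

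A proper limit point of $\cZ$ divides $L'$ into a lower and an upper part. One part has no extreme element at the division, and then neither has the other, because successors and predecessors exist. By summability, the supremum of the lower angles and the infimum of the upper angles both equal the sum of $\ell$ over the lower part. So the limit point is approached from both sides and $\cZ$ is admissible. Corollary \ref{C:IT} gives $\cC(kL) \simeq \cC(\cZ)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T.\ Adachi, O.\ Iyama, and I.\ Reiten, {\it $\tau$-tilting theory}, Compositio Math.\ {\bf 150} (2014), 415--452.

\bibitem{Am} C.\ Amiot, {\it On the structure of triangulated categories with finitely many indecomposables}, Bull.\ Soc.\ Math.\ France {\bf 135} (2007), 435--474.

\bibitem{BvR} C.\ F.\ Berg and A.-C.\ van Roosmalen, {\it Representations of thread quivers}, Proc.\ London Math.\ Soc.\ (3) {\bf 108} (2014), 253--290.

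\bibitem{BIRS} A.\ B.\ Buan, O.\ Iyama, I.\ Reiten, and J.\ Scott, {\it Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compositio Math.\ {\bf 145} (2009), 1035--1079.

\bibitem{BMRRT} A.\ B.\ Buan, R.\ J.\ Marsh, M.\ Reineke, I.\ Reiten, and G.\ Todorov, {\it Tilting theory and cluster combinatorics}, Adv.\ Math.\ {\bf 204} (2006), 572--618.

\bibitem{CCS} P.\ Caldero, F.\ Chapoton, and R.\ Schiffler, {\it Quivers with relations arising from clusters ($A_n$ case)}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 358} (2006), 1347--1364.

\bibitem{FZ} S.\ Fomin and A.\ Zelevinsky, {\it Cluster algebras II: Finite type classification}, Invent.\ Math.\ {\bf 154} (2003), 63--121.

\bibitem{GHJ} S.\ Gratz, T.\ Holm, and P.\ J\o rgensen, {\it Cluster tilting subcategories and torsion pairs in Igusa--Todorov cluster categories of Dynkin type $A_\infty$}, Math.\ Z.\ {\bf 292} (2019), 33--56. {\tt arXiv:1711.07528.}

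\bibitem{H} N.\ Hanihara, {\it Morita theorem for hereditary Calabi--Yau categories}, Adv.\ Math.\ {\bf 395} (2022), 108092.

\bibitem{HJ} T.\ Holm and P.\ J\o rgensen, {\it On a cluster category of infinite Dynkin type, and the relation to triangulations of the infinity-gon}, Math.\ Z.\ {\bf 270} (2012), 277--295.

\bibitem{IT} K.\ Igusa and G.\ Todorov, {\it Cluster categories coming from cyclic posets}, Comm.\ Algebra {\bf 43} (2015), 4367--4402.

\bibitem{IY} O.\ Iyama and Y.\ Yoshino, {\it Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent.\ Math.\ {\bf 172} (2008), 117--168.

\bibitem{K} B.\ Keller, {\it On triangulated orbit categories}, Doc.\ Math.\ {\bf 10} (2005), 551--581.

\bibitem{KR1} B.\ Keller and I.\ Reiten, {\it Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv.\ Math.\ {\bf 211} (2007), 123--151.

\bibitem{KR2} B.\ Keller and I.\ Reiten, {\it Acyclic Calabi--Yau categories}, Compositio Math.\ {\bf 144} (2008), 1332--1348.

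\bibitem{KYZ} B.\ Keller, D.\ Yang, and G.\ Zhou, {\it The Hall algebra of a spherical object}, J.\ London Math.\ Soc.\ (2) {\bf 80} (2009), 771--784.

\bibitem{LH} K.\ Lef\`evre-Hasegawa, Sur les $A_\infty$-cat\'egories, thesis, Universit\'e Paris 7 (2003). {\tt arXiv:math/0310337.}

\bibitem{LP} S.\ Liu and C.\ Paquette, {\it Cluster categories of type $A_\infty^\infty$ and triangulations of the infinite strip}, Math.\ Z.\ {\bf 286} (2017), 197--222.

\bibitem{S} R.\ Schiffler, {\it A geometric model for cluster categories of type $D_n$}, J.\ Algebraic Combin.\ {\bf 27} (2008), 1--21.

\bibitem{SvR} J.\ \v{S}\v{t}ov\'{\i}\v{c}ek and A.-C.\ van Roosmalen, $2$-Calabi--Yau categories with a directed cluster-tilting subcategory, preprint (2016). {\tt arXiv:1611.03836.}

\bibitem{XZ} J.\ Xiao and B.\ Zhu, {\it Locally finite triangulated categories}, J.\ Algebra {\bf 290} (2005), 473--490.

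\bibitem{ZZ} Y.\ Zhou and B.\ Zhu, Cotorsion pairs and t-structures in a $2$-Calabi--Yau triangulated category, preprint (2012). {\tt arXiv:1210.6424.}

\end{thebibliography}

\end{document}
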